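\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\I}{\mathbf{1}}

\title{A short proof of the power law for second degrees in the Buckley--Osthus model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_n(k)$ be the number of vertices of second degree at least $k$ in the Buckley--Osthus random graph with $n$ vertices and initial attractiveness $a$. Kupavskii, Ostroumova, Shabanov and Tetali found the asymptotics of $\E Y_n(k)$ and proved that $Y_n(k)$ is concentrated for $k=O(n^{1/(2+a+\delta)})$. We give short proofs of both results. The expectation is reduced to ordinary degrees, since a large second degree is almost always due to the parent of the vertex. The concentration follows from the Efron--Stein inequality and a double count. A brief additional argument extends it to $k=O(n^{1/(1+a+\delta)})$.
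\end{abstract}

\section{Introduction}

Degrees in many real networks follow a power law, which the classical random graphs do not reproduce. Barab\'asi and Albert \cite{BA} explained this by preferential attachment, and Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST} proved the power law in a precisely defined model. Buckley and Osthus \cite{BO} studied a version with a parameter $a>0$, the initial attractiveness, which controls the exponent.

We consider their graph with one edge per vertex, $H^n=H^n_{a,1}$. Start with the empty graph $H^0$. For $t\ge0$, obtain $H^{t+1}$ from $H^t$ by adding the vertex $t+1$ and an edge from it to a random vertex $p(t+1)$, where
\begin{equation}\label{rule}
\Prob\bigl(p(t+1)=u\mid H^t\bigr)=\frac{a+c_t(u)}{W_t},\qquad 1\le u\le t+1 .
\end{equation}
Here $c_t(u)=\#\{w\le t:p(w)=u\}$ and $W_t=(a+1)t+a$. This is the usual definition, since a vertex $u\le t$ has degree $c_t(u)+1$ in $H^t$.

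Grechnikov \cite{Gr} obtained sharp estimates for the number of vertices of a given degree in this model. For the standard preferential attachment tree, Brightwell and Luczak \cite{BL} proved concentration of the degree counts in a nearly optimal range. Second degrees were studied by Ostroumova and Grechnikov \cite{OG} for $a=1$, and by Kupavskii, Ostroumova, Shabanov and Tetali \cite{KOST} for all $a>0$.

The two main theorems of \cite{KOST} concern the number $Y_n(k)$ of vertices of second degree at least $k$. There the expectation is found from recurrences in two indices for the joint distribution of the first and second degrees, with separate recurrences for vertices with loops. The concentration is derived from Talagrand's inequality by constructing a stable system of certificates.

We reprove both theorems without these constructions. The main term of $\E Y_n(k)$ comes from the vertices whose parent has large degree, so it is a statistic of ordinary degrees. The other vertices need only an upper bound. For the concentration we keep the independent variables of \cite{KOST} and bound the variance by counting which changes of a variable can spoil a given vertex. The only tool we quote, apart from elementary facts, is the Efron--Stein inequality.

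Section~\ref{sec2} contains the definitions and statements. We prove the concentration in Section~\ref{sec3} and estimate the expectation in Section~\ref{sec4}.

\section{Definitions and results}\label{sec2}

\subsection{Definitions}

The \emph{second degree} $d_2(v)$ is the number of edges of $H^n$ that are incident with a neighbor of $v$ but not with $v$. For an integer $k\ge1$ put $Y_n(k)=\#\{v:d_2(v)\ge k\}$.

We call $p(v)$ the \emph{parent} of $v$, and $v$ a \emph{child} of $p(v)$. A vertex with $p(v)=v$ is a \emph{root}; it counts among its own children. Let $\rho$ be the number of roots. Write $c(u)=c_n(u)$ and
$$
D_v=c(p(v)),\qquad G_v=\sum_{u:\,p(u)=v}c(u)=\#\{w:p(p(w))=v\}.
$$
Apart from the loops at the roots, $H^n$ is a forest. Hence a non-root $v$ has $d_2(v)=D_v+G_v$, except that $1$ is subtracted when $p(v)$ is a root.\footnote{If a loop at a neighbor is counted twice, as in the recurrences of \cite{KOST}, nothing is subtracted. We use $d_2$ only through \eqref{sand} and \eqref{star}, which hold under both conventions.}

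Call $v$ \emph{heavy} if $D_v+G_v\ge k$, and let $Y^*_n(k)$ be the number of heavy vertices. Put also
$$
Z_n(k)=\#\{v:D_v\ge k\},\qquad
R_n(k)=\#\{\text{non-roots }v: D_v<k\le D_v+G_v\}.
$$
Then
\begin{gather}
Z_n(k+1)-\rho\le Y_n(k)\le Z_n(k)+R_n(k)+\rho,\label{sand}\\
|Y_n(k)-Y_n^*(k)|\le k\rho.\label{star}
\end{gather}
For \eqref{star}, note that a vertex counted by just one of $Y_n(k)$ and $Y_n^*(k)$ is either a root, or a child of a root that has at most $k$ children.

Implied constants may depend on $a$ and on other parameters declared fixed, but not on $n$, $k$ or the vertex considered. We assume $n\ge2$. By \eqref{rule}, $\E\rho=\sum_{t<n}a/W_t=O(\ln n)$. Taking logarithms shows that, uniformly for $1\le s\le m$ and $\gamma\ge0$ in a bounded interval,
\begin{equation}\label{prod}
\prod_{t=s}^{m-1}\left(1+\frac{\gamma}{W_t}\right)=\Theta\left((m/s)^{\gamma/(a+1)}\right).
\end{equation}

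\subsection{Expectation}

Put
$$
A=\frac{(a+1)\Gamma(2a+1)}{\Gamma(a+1)},\qquad b=\max\{2,a+1\}.
$$

\begin{Th}\label{exp}
For all $k\ge2$,
$$
\E Y_n(k)=\frac{An}{k^a}\left(1+O\left(\frac{(\ln k)^b}{k}\right)+O\left(\frac{k^{1+a}}{n}\right)\right).
$$
\end{Th}

Theorem~2 of \cite{KOST} is this formula with $\lceil a+1\rceil$ in place of $b$. It follows from Theorem~\ref{exp}, since $b\le\lceil a+1\rceil$.

\begin{cor}\label{cor}
If $1\le k=o(n^{1/(1+a)})$, then $\E Y_n(k)=\Theta(n/k^a)$ as $n\to\infty$.
\end{cor}

The proof rests on three lemmas. The first concerns ordinary degrees. For $t,j\ge0$ let
$$
F_t(j)=(j+a)\,\E\,\#\{u\le t+1:c_t(u)=j\}.
$$
Define $\pi_{-1}=1$ and $\pi_j=\pi_{j-1}(j+a)/(j+2a+1)$ for $j\ge0$. By Stirling's formula, for $j\ge1$,
\begin{equation}\label{pi}
\pi_{j-1}=\frac{\Gamma(2a+1)\Gamma(j+a)}{\Gamma(a)\Gamma(j+2a+1)}
=\frac{\Gamma(2a+1)}{\Gamma(a)\,j^{a+1}}\bigl(1+O(1/j)\bigr).
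\end{equation}
So the positive numbers $z_k=W_k\pi_{k-1}/a$ satisfy $z_k=Ak^{-a}(1+O(1/k))$.

\begin{Lem}\label{deg}
Uniformly in $t,j\ge0$ and $k\ge1$,
$$
F_t(j)=\pi_jW_t+O(1),\qquad \E Z_n(k)=z_kn+O(k).
$$
\end{Lem}

The other two lemmas say that $G_v$ is rarely large and that, given $G_v$, no large value of $D_v$ is likely. In both, $2\le v\le n$ and $x_v=(n/v)^{1/(a+1)}$.

\begin{Lem}\label{mom}
Fix an integer $r\ge1$ and put $L=1+\ln k$. If $x_v\le k$, then
$$
\E\bigl(G_v^r\mid p(v)\ne v\bigr)=O\bigl((Lx_v)^r\bigr).
$$
\end{Lem}

\begin{Lem}\label{loc}
Uniformly in $j\ge1$ and in the possible values $g$ of $G_v$,
$$
\Prob\bigl(D_v=j\mid p(v)\ne v,\ G_v=g\bigr)=O\left(\frac{x_v^a}{j^{a+1}}+\frac1v\right).
$$
\end{Lem}

\subsection{Concentration}

\begin{Th}\label{conc}
Fix $\delta>0$ and let $k=O(n^{1/(2+a+\delta)})$. Then there is $\varepsilon>0$ such that
$$
\Prob\left(|Y_n(k)-\E Y_n(k)|>(\E Y_n(k))^{1-\varepsilon}\right)=o(1).
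$$
\end{Th}

This is Theorem~5 of \cite{KOST}. Our proof allows any $\varepsilon<\delta/(4+2\delta)$. The range of $k$ can be enlarged to nearly all of that in Corollary~\ref{cor}.

\begin{Th}\label{wide}
The conclusion of Theorem~\ref{conc} holds for $k=O(n^{1/(1+a+\delta)})$, for every fixed $\delta>0$.
\end{Th}

We do not treat the supplementary results of \cite{KOST} on vertices of second degree exactly $k$, or their conditional result for several edges per vertex.

In Subsections \ref{s31}--\ref{s33} we deduce Theorem~\ref{conc} from Corollary~\ref{cor}. Subsection~\ref{s34} proves Theorem~\ref{wide} and is not used elsewhere. Section~\ref{sec4}, which is independent of Section~\ref{sec3}, proves Lemmas \ref{deg}--\ref{loc}, Theorem~\ref{exp} and Corollary~\ref{cor}.

\section{Concentration}\label{sec3}

\subsection{The model in terms of independent variables}\label{s31}

We use the representation from \cite{KOST}, which is a form of the redirection rule of Krapivsky and Redner \cite{KR}. Let $\xi_1,\dots,\xi_n$ be independent instructions, where $\xi_i$ is
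\begin{itemize}
\item ``set $p(i)=u$'', with probability $a/W_{i-1}$ for each $u\le i$;
\item ``set $p(i)=p(w)$'', with probability $1/W_{i-1}$ for each $w<i$.
\end{itemize}
Given the earlier instructions, exactly $c_{i-1}(u)$ instructions of the second kind result in $p(i)=u$. So \eqref{rule} holds.

To find the parent of a vertex, one follows instructions of the second kind until one of the first kind is met. Let $B_i$ consist of $i$ and all vertices for which this search visits $i$. This set does not depend on $\xi_i$, and all its vertices have parent $p(i)$. Changing $\xi_i$ gives them a new common parent, possibly the same one, and changes no other parent.

\subsection{Losing heavy vertices}

Fix values of $\xi_1,\dots,\xi_n$ and arbitrary alternative values $\xi_1',\dots,\xi_n'$. Let $S_i$ be the set of heavy vertices that cease to be heavy when $\xi_i$ alone is replaced by $\xi_i'$. The bound on a single $|S_i|$ below follows Lemma~3 of \cite{KOST}. The double count after it replaces their certificates.

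\begin{Lem}\label{loss}
We have $\sum_{i=1}^n|S_i|^2\le12k^2\,Y_n^*(k)$.
\end{Lem}

\begin{proof}
Fix $i$ and let $u=p(i)$. Only $u$ can lose children, and only children of $u$ can change their parent. So $D_v$ can decrease only if $p(v)=u$, and $G_v$ can decrease only if $v=u$ or $v=p(u)$.

Split the children of $u$ into those in $B_i$ and the others. After the change each group still has a common parent, so a group of size at least $k$ is disjoint from $S_i$. Therefore
$$
|S_i|\le2(k-1)+2=2k .
$$

It remains to prove $\sum_i|S_i|\le6kY_n^*(k)$. A vertex $i$ with $c(p(i))\ge k$ is itself heavy, so such $i$ contribute at most $2kY_n^*(k)$. Now fix a heavy $v$ and count the $i$ with $c(p(i))<k$ and $v\in S_i$. Fewer than $k$ of them have $p(i)=p(v)$, and fewer than $k$ have $p(i)=v$. Any other such $i$ has $p(p(i))=v$, and the change lowers $D_v+G_v$ by at most $c(p(i))<k$. If such an $i$ exists, then $G_v<2k$, so there are fewer than $2k$ of them. Thus each heavy $v$ is counted at most $4k$ times.
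\end{proof}

\subsection{Application of the Efron--Stein inequality}\label{s33}

We use the inequality in the following form \cite[Theorem~3.1]{BLM}. Let $X$ be a square-integrable function of independent variables $\xi_1,\dots,\xi_n$, and let $X^{(i)}$ be its value when $\xi_i$ is replaced by an independent copy. Then
$$
\Var X\le\sum_{i=1}^n\E\bigl[\max\{X-X^{(i)},0\}^2\bigr].
$$
Du, Gong and Xu \cite{DGX} applied this inequality to a similar encoding of preferential attachment, in a changepoint problem.

\begin{proof}[Proof of Theorem~\ref{conc}]
For $X=Y_n^*(k)$ we have $X-X^{(i)}\le|S_i|$, so Lemma~\ref{loss} gives
$$
\Var Y_n^*(k)\le12k^2\,\E Y_n^*(k).
$$
Put $\mu=\E Y_n(k)$. By Corollary~\ref{cor}, $\mu=\Theta(n/k^a)$. Hence $\mu$ grows at least as a positive power of $n$, and $k=O(\mu^{1/(2+\delta)})$. By \eqref{star}, $\E Y_n^*(k)=\mu+O(k\ln n)=O(\mu)$ and
$$
\E|Y_n(k)-\mu|\le\sqrt{\Var Y_n^*(k)}+2k\,\E\rho
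=O(k\sqrt\mu)=O\left(\mu^{1-\frac{\delta}{4+2\delta}}\right).
$$
Markov's inequality completes the proof.
\end{proof}

\subsection{Extension to larger $k$}\label{s34}

Here we use the negative correlation of degrees. For a related statement about attachment events, see \cite[Lemma~2.1]{DHH}.

\begin{Lem}\label{neg}
If $f$ is nondecreasing and $u\ne w$, then $f(c(u))$ and $f(c(w))$ have nonpositive covariance.
\end{Lem}

\begin{proof}
By \eqref{rule}, $c_t(u)$ is a Markov chain with respect to the history of the graph, with increments $0$ and $1$. Two copies of this chain cannot cross without meeting. So the martingale $M_t(u)=\E(f(c(u))\mid H^t)$ is, for each $t$, a nondecreasing function of $c_t(u)$. Given $H^t$, the increment $M_{t+1}(u)-M_t(u)$ is therefore a nonnegative multiple of the centered indicator of $\{p(t+1)=u\}$. These events are disjoint for $u$ and $w$, so the two increments have nonpositive covariance. Sum over $t$.
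\end{proof}

\begin{proof}[Proof of Theorem~\ref{wide}]
By Theorem~\ref{conc} we may assume $k>n^{1/(3+a)}$. Put $\mu=\E Y_n(k)$, $K=\lceil n^{1/(1+a)}\rceil$, and
$$
f(j)=\min\{j,K\}\,\I\{j>k\},\qquad U=\sum_{u\le n}f(c(u)).
$$
Since $Z_n(k+1)=\sum_uc(u)\I\{c(u)>k\}$, we have $0\le Z_n(k+1)-U\le Z_n(K)$. Also $\E Z_n(K)=O(K)$ by Lemma~\ref{deg}. The variable $Y_n(k)-U+\rho$ is nonnegative by \eqref{sand}. By Theorem~\ref{exp} and Lemma~\ref{deg}, its expectation is $O(K+\mu(\ln k)^b/k)$. By Lemma~\ref{neg},
$$
\Var U\le\sum_u\E f(c(u))^2\le K\,\E U=O(K\mu).
$$
Consequently
$$
\E|Y_n(k)-\mu|=O\left(\sqrt{K\mu}+K+\mu(\ln k)^b/k\right).
$$
Both $K/\mu=O((k/K)^a)$ and $(\ln k)^b/k$ are bounded by a negative power of $n$ for large $n$. As $\mu\le n$, Markov's inequality gives the result.
\end{proof}

\section{Estimation of $\E Y_n(k)$}\label{sec4}

\subsection{Proof of Lemma~\ref{deg}}

The first estimate is the one-edge case of Grechnikov's result \cite[Theorem~1]{Gr}. We give a short version of his induction.

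Put $F_t(-1)=W_t$, which accounts for the arrival of a new vertex. By \eqref{rule}, for $j\ge0$,
$$
F_{t+1}(j)=(1-\lambda)F_t(j)+\lambda F_t(j-1),\qquad\lambda=\frac{j+a}{W_t}.
$$
The numbers $\pi_jW_t$ satisfy the same recurrence, because $(a+1)\pi_j=(j+a)(\pi_{j-1}-\pi_j)$. Hence so do the errors $e_t(j)=F_t(j)-\pi_jW_t$, and $e_t(-1)=0$.

For $j>t$ we have $F_t(j)=0$, so $|e_t(j)|\le\pi_jW_j=O(1)$. Choose $C$ that bounds $|e_t(j)|$ for all $j>t$ and for the finitely many other pairs with $t\le\lceil1/a\rceil$. If $t\ge1/a$ and $0\le j\le t+1$, then $0\le\lambda\le1$, so $e_{t+1}(j)$ is a convex combination of $e_t(j)$ and $e_t(j-1)$. By induction on $t$, $|e_t(j)|\le C$ always.

For the second estimate, the definition of $\pi_j$ gives $z_0=1$ and $z_j-z_{j+1}=(a+1)j\pi_j/(j+a)$. Grouping the vertices by their parents, we obtain
$$
\E Z_n(k)=n-\sum_{j=0}^{k-1}\frac{j}{j+a}F_n(j)
=n-n\sum_{j=0}^{k-1}(z_j-z_{j+1})+O(k)=z_kn+O(k).
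$$
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{mom}}

We use rising factorial moments, as M\'ori \cite{Mori} did for degrees. Condition on $p(v)\ne v$. For $t\ge v$, let $g_t$ be the value of $G_v$ in $H^t$ and put
$$
V_t=a+c_t(v)+g_t/L,
$$
so that $V_v=a$. The increment $\Delta=V_{t+1}-V_t$ equals $1$ with probability $(a+c_t(v))/W_t$, equals $1/L$ with probability $(g_t+ac_t(v))/W_t$, and is $0$ otherwise. Thus
$$
0\le\Delta\le1,\qquad\E(\Delta\mid H^t)\le(1+a/L)V_t/W_t .
$$
The function $\varphi(y)=y(y+1)\cdots(y+r-1)$ is convex for $y>0$, and $\varphi(y+1)=(1+r/y)\varphi(y)$. Hence $\varphi(V_{t+1})\le(1+r\Delta/V_t)\varphi(V_t)$. Taking expectations and using \eqref{prod}, we get
$$
\E\varphi(V_n)\le\varphi(a)\prod_{t=v}^{n-1}\left(1+\frac{r(1+a/L)}{W_t}\right)
=O\left(x_v^{r(1+a/L)}\right)=O(x_v^r),
$$
since $x_v^{1/L}\le k^{1/L}\le e$. Finally, $G_v^r\le L^r\varphi(V_n)$. \qed

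\subsection{Proof of Lemma~\ref{loc}}

Multiplying the probabilities \eqref{rule} gives the well-known product formula: for every map $p$ on $\{1,\dots,n\}$ with $p(w)\le w$ for all $w$, the corresponding graph has probability
\begin{equation}\label{weight}
\frac{1}{W_0\cdots W_{n-1}}\prod_{u=1}^n\ \prod_{i=0}^{c(u)-1}(a+i).
\end{equation}

Condition on $p(v)\ne v$ and on the labelled tree $T$ formed by $v$ and all its descendants. This tree determines $G_v$, so it suffices to prove the bound under this conditioning, uniformly in $T$.

Put $m=n-|T|$; then $v-1\le m\le n$. Delete $T$ and renumber the remaining vertices in increasing order. This leaves a graph $H'$ on $\{1,\dots,m\}$, in which $1,\dots,v-1$ keep their labels. The graphs satisfying our condition correspond bijectively to the pairs $(H',u)$, where $H'$ is any possible value of $H^m$ and $u=p(v)$ is any vertex less than $v$.

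Let $c'(u)$ be the number of children of $u$ in $H'$, so that $D_v=c'(u)+1$. By \eqref{weight}, the conditional probability of $(H',u)$ is proportional to $\Prob(H^m=H')(a+c'(u))$. Hence the conditional probability of $D_v=j$ equals
$$
\frac{\E\sum_{u<v}(a+c_m(u))\,\I\{c_m(u)=j-1\}}{\E\sum_{u<v}(a+c_m(u))}.
$$
The numerator is at most $F_m(j-1)=O(mj^{-a-1}+1)$, by Lemma~\ref{deg} and \eqref{pi}. The sum $\sum_{u<v}(a+c_t(u))$ equals $(a+1)(v-1)$ at $t=v-1$, and afterwards its expectation is multiplied by $1+1/W_t$ at each step. By \eqref{prod}, the denominator is $\Theta(v(m/v)^{1/(a+1)})$. Since $v/2\le m\le n$, the ratio is $O(x_v^aj^{-a-1}+1/v)$. \qed

\subsection{Proof of Theorem~\ref{exp} and Corollary~\ref{cor}}

Let $k\ge2$, $L=1+\ln k$ and $v_0=n(L/k)^{a+1}\le n$. The vertices $v\le v_0$ contribute at most $v_0$ to $R_n(k)$, and the root $1$ contributes nothing. For any other vertex,
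$$
Lx_v/k=(v_0/v)^{1/(a+1)}<1,
$$
so Lemma~\ref{mom} applies.

If $v$ is counted by $R_n(k)$, then either $G_v>k/2$, or $D_v$ is one of the $G_v$ integers $k-G_v,\dots,k-1$, all of which are at least $k/2$. For the first case use Markov's inequality and Lemma~\ref{mom} with $r=\lceil2a+2\rceil$. For the second use Lemma~\ref{loc} and then Lemma~\ref{mom} with $r=1$. The probability that $v$ is counted is thus at most a constant times
$$
\left(\frac{Lx_v}{k}\right)^{2a+2}+Lx_v\left(\frac{x_v^a}{k^{a+1}}+\frac1v\right)
=\left(\frac{v_0}{v}\right)^2+\frac{Ln}{k^{a+1}v}+\frac kv\left(\frac{v_0}{v}\right)^{1/(a+1)}.
$$
We sum over $v_0<v\le n$. For fixed $\gamma>0$ and every real $v_0>0$ we have $\sum_{v>v_0}v^{-1-\gamma}=O(v_0^{-\gamma})$. Also $\sum_{v_0<v\le n}1/v\le1+\ln(n/v_0)=O(L)$. Therefore
$$
\E R_n(k)=O\left(v_0+\frac{L^2n}{k^{a+1}}+k\right)=O\left(\frac{n(\ln k)^b}{k^{a+1}}+k\right).
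$$

By Lemma~\ref{deg}, both $\E Z_n(k)$ and $\E Z_n(k+1)$ equal $Ank^{-a}+O(nk^{-a-1}+k)$. The term $\E\rho=O(\ln n)$ is absorbed by this error, because $\max\{nk^{-a-1},k\}\ge n^{1/(a+2)}$. Now \eqref{sand} gives
$$
\E Y_n(k)=\frac{An}{k^a}+O\left(\frac{n(\ln k)^b}{k^{a+1}}+k\right),
$$
which is Theorem~\ref{exp}.

The upper bound in Corollary~\ref{cor} follows from this for $k\ge2$ and is trivial for $k=1$. For the lower bound, \eqref{sand} and Lemma~\ref{deg} give $\E Y_n(k)\ge z_{k+1}n-O(k+\ln n)$. Here $z_{k+1}=\Theta(k^{-a})$ for all $k\ge1$, and $k+\ln n=o(n/k^a)$ when $k=o(n^{1/(1+a)})$. \qed

\end{document}
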